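\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\LL}{\mathbb L}
\newcommand{\W}{\mathcal W}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\wn}{\mathsf N}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\iv}[1]{\{\!|{#1}|\!\}}
\newcommand{\cl}[2]{\langle #1 \mid #2\rangle}
\newcommand{\linrel}{\mathsf{LinRel}}
\newcommand{\gaussrel}{\mathsf{GaussRel}}
\newcommand{\gaussex}{\mathsf{GaussEx}}

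\begin{document}

\title{A Complete Calculus for Open Linear Systems in Time and Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Willems' open stochastic systems combine random noise with quantities about which nothing is known. Their categorical treatment, and the complete axiomatizations that followed it, concern static systems with finitely many real variables. We treat systems that extend in time and space. They are given by linear differential and difference equations with constant coefficients on $\R^{d_1}\times\Z^{d_2}$, driven by white noise, with unknown inputs and initial conditions, and subject to exact conditioning. These systems form a hypergraph category whose composition extends Willems' interconnection.

Our main theorem is that seven axiom schemes, added to noise-free linear reasoning, prove every valid equation between such systems, in every dimension $d=d_1+d_2$. We also characterize how many noise sources the axioms of any complete calculus must mention. Two are enough if and only if $d\le 2$. Apart from the normalization of scalars, exactly three are needed for $d=3$, and the number grows at least linearly with $d$.
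\end{abstract}

\maketitle

\section{Introduction}

A linear model of a physical process typically has three ingredients.
\begin{enumerate}
\item \textbf{Laws}, which are differential or difference equations relating the signals of the model.
\item \textbf{Noise}, that is, signals with known statistics, such as the thermal voltage of a resistor.
\item \textbf{Unmodelled quantities}, such as inputs and initial conditions, which have no statistics at all.
\end{enumerate}
Willems \cite{willems} proposed to express the third ingredient by a coarse $\sigma$-algebra, and worked this out for static systems, whose outcomes lie in $\R^n$. Stein and Samuelson \cite{ss} organized his Gaussian systems into a Markov category $\gaussex$. Graphical Quadratic Algebra \cite{gqa} and the calculus of \cite{bcc} then gave complete equational theories for static Gaussian systems with conditioning.

\emph{The objective of this article} is to obtain such a theory when outcomes are trajectories or fields. This is the setting of control theory, of time series analysis and of spatial statistics.

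\subsection*{Open dynamical systems}
Two examples show what the theory has to cover.

\begin{exa}[Noisy tracking]\label{ex:tracking}
A particle has position $x(t)$ and a sensor reports $y(t)$, where
\[ \partial x=\epsilon_1,\qquad y=x+\epsilon_2 \]
for independent white noises $\epsilon_1,\epsilon_2$ on $\R$. No starting point is given, so neither $x$ nor $y$ is a stochastic process in the usual sense. An event concerning $y$ has a probability only if it is invariant under adding constants. Eliminating $x$ gives $\partial y=\epsilon_1+\partial\epsilon_2$. The same system is described by $\partial y=\nu+\partial\nu$ with a single white noise $\nu$, the innovation of the steady-state Kalman filter. If we instead condition on the sensor reading $0$ at all times, then $x$ becomes an ordinary Ornstein--Uhlenbeck process.
\end{exa}

\begin{exa}[Free field]\label{ex:gff}
On $\R^d$, consider the $d$ systems $\partial_jx=\epsilon_j$. For $d\geq2$, independent white noises almost surely do not form a gradient. Imposing all these equations on the same $x$ therefore means conditioning on an event of probability zero. The result should be the Gaussian free field modulo constants.
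\end{exa}

\subsection*{Compositionality}
We want to build such systems from parts, and to prove identities like the one in Example~\ref{ex:tracking} by local rewriting. Two tools of the static theory are missing.
\begin{enumerate}
\item Static conditioning rests on the existence of conditionals in a Markov category. As soon as there is a time axis, conditionals no longer exist (Proposition~\ref{prop:noconditionals}).
\item Static completeness rests on normal forms obtained from real square roots and plane rotations. The analogue of a square root is a spectral factor. Rational spectral factors of a scalar density exist on a one-dimensional axis, but generally not in higher dimensions.
\end{enumerate}

\subsection{Contribution}

Let $T=\R^{d_1}\times\Z^{d_2}$ have dimension $d=d_1+d_2\ge1$. We define Gaussian systems on $T$ as probability spaces in Willems' sense, and we define their interconnection without any complementarity assumption. We then prove three results.
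\begin{enumerate}
\item Gaussian systems form a hypergraph category $\gaussrel_T$, generated by noise-free systems and white noise (Theorem~\ref{thm:category}).
\item \textbf{Seven axiom schemes are sound and complete for $\gaussrel_T$}, over the noise-free equations (Theorem~\ref{thm:main}). This is the main theorem. The central axiom says that $k$ independent white noises are invariant under reflections whose coefficients are operators. For $T=\R$ and $T=\Z$ it can be replaced by invariance under time reversal (Corollary~\ref{cor:time}).
\item Let $\kappa(d)$ be the least $k\ge2$ such that the valid equations with at most $k$ noise sources on each side are complete, once diagrams without open wires are declared trivial. We characterize $\kappa(d)$ by valuations of a function field, and deduce
\[ \kappa(1)=\kappa(2)=2,\qquad \kappa(3)=3,\qquad \tfrac d4+1<\kappa(d)\le 2^{d-2}+1\quad(d\ge2) \]
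(Theorem~\ref{thm:width} and Corollary~\ref{cor:width}).
\end{enumerate}
The completeness proof uses no canonical form for noise. We first derive an equation in the presence of additional noise and after applying an additional operator. We then show that both can be cancelled by equational reasoning alone.

\subsection{Outline}

Section~\ref{sec:oss} introduces Gaussian systems on $T$, and Section~\ref{sec:interconnection} their composition. Section~\ref{sec:calculus} states the axioms and the main theorem, which is proved in Section~\ref{sec:completeness}. Section~\ref{sec:width} concerns the number of noise sources, and Section~\ref{sec:related} discusses related work. Two statements of pure field theory are proved in the appendix.

\section{Open Stochastic Systems in Time and Space}\label{sec:oss}

\emph{Notation:} As in \cite{ss,gqa}, the expression $\iv{\phi}$ is $0$ if $\phi$ holds and $\infty$ otherwise. We write $(A\ B)$ for matrices placed side by side and $\binom AB$ for stacked matrices.

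\subsection{Behaviours}

A \emph{signal} is a real distribution on $T$, that is, a continuous functional on the smooth compactly supported test functions. On $\Z^d$ this is just a function. Signals form a vector space $\W\supseteq L^2$, on which derivatives $\partial_j$ and shifts $\sigma_j$ act. These generate the ring
\[ R=\R[\partial_1,\dots,\partial_{d_1},\sigma_1^{\pm1},\dots,\sigma_{d_2}^{\pm1}], \]
which has the involution $\partial_j^*=-\partial_j$, $\sigma_j^*=\sigma_j^{-1}$. For matrices, $*$ includes transposition, so that $\langle Bw,\varphi\rangle=\langle w,B^*\varphi\rangle$.

A \emph{behaviour} is a subspace $\ker P\subseteq\W^n$, where $P$ is a matrix over $R$. A \emph{syzygy matrix} of $P$ is a matrix $S$ whose rows generate the module $\{u: uP=0\}$.

\begin{thm}[Ehrenpreis, Malgrange, Palamodov, Oberst; see \cite{oberst}]\label{thm:fp}
Let $P,P'$ be matrices over $R$ with $n$ columns.
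\begin{enumerate}
\item If $S$ is a syzygy matrix of $P$, then $\im P=\ker S$.
\item We have $\ker P\subseteq\ker P'$ if and only if $P'=AP$ for a matrix $A$ over $R$.
\end{enumerate}
\end{thm}

Both parts follow from $\W$ being an injective cogenerator of $R$-modules. This is proved in \cite{oberst} for $\R^d$. It passes to $T$ because $\W$ is the coinduced module $\operatorname{Hom}_{\R[\partial]}(R,\mathcal D'(\R^{d_1}))$.

By (1), projections of behaviours are behaviours: if $S$ is a syzygy matrix of $Q$, then
\begin{equation}\label{eq:elim}
(\exists l.\ Pw+Ql=0)\iff SPw=0 .
\end{equation}
Hence the behaviours in $\W^m\times\W^n$, composed as relations, are the morphisms $m\to n$ of a hypergraph category $\linrel_T$. We refer to \cite{hypergraph} for hypergraph categories and to \cite{fritz} for Markov categories.

Let $K$ be the field of fractions of $R$. Under the Fourier transform, each $f\in K$ has a \emph{symbol} $f(\xi)$, defined for almost all frequencies $\xi$. The symbol of $f^*$ is its complex conjugate. If $f\ne0$, then $f(\xi)\ne0$ almost everywhere. In particular $a^*a\neq0$ for every nonzero column $a\in K^m$. So orthogonal bases, orthogonal projections and Moore--Penrose inverses exist over $K$. We write $\Pi_C$ for the orthogonal projection onto the kernel of $C$ over $K$. It depends only on the $K$-span of the rows of $C$.

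We call $ff^*$ a \emph{hermitian square}, and we write $H\subseteq K$ for the ring of elements with bounded symbol.

\begin{lem}\label{lem:sos}
An element of $K$ with nonnegative symbol is a sum of $2^{d-1}$ hermitian squares. A matrix over $K$ with positive semidefinite symbol equals $XX^*$ for some matrix $X$ over $K$.
\end{lem}
\begin{proof}
This is a form of the Artin--Pfister solution of Hilbert's 17th problem; see Appendix~\ref{app:sos}.
\end{proof}

\begin{lem}\label{lem:isometry}
If $X,X'$ are matrices over $K$ with $XX^*=X'X'^*$, there is a matrix $Z$ such that $XZ=X'$, $X'Z^*=X$, and $ZZ^*$ is an orthogonal projection. Its entries lie in $H$.
\end{lem}
\begin{proof}
The matrices $X$, $X'$ and $\Phi=XX^*$ have the same column space. So $Z=X^*\Phi^+X'$ satisfies both equations, and $ZZ^*=X^*\Phi^+X$ is a projection. The symbols of the entries of $Z$ are therefore bounded by $1$.
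\end{proof}

\subsection{Gaussian fields}

The Borel $\sigma$-algebra $\B(\W^n)$ is standard and is generated by the evaluations at test functions. Every continuous nonnegative quadratic form on test functions is the variance of a unique centered Gaussian measure on $\W^n$. See \cite{fernique} for these facts.

A \emph{spectral density} is a square matrix $\Phi$ over $K$ whose symbol is positive semidefinite and bounded by a polynomial in $\xi$. We write $Y\sim\N(0,\Phi)$ if $Y$ is centered Gaussian with $\Var\langle Y,\varphi\rangle=\langle\varphi,\Phi\varphi\rangle$, where $\Phi$ acts as a Fourier multiplier. The law determines $\Phi$, and $BY\sim\N(0,B\Phi B^*)$ for $B$ over $R$. \emph{White noise} is $\epsilon\sim\N(0,I)$.

Let $Y$ be a centered Gaussian field and $S$ a matrix over $R$. We can condition $Y$ in the ordinary way on finitely many observations $\langle SY,\psi_i\rangle=0$. The conditional variance of $\langle Y,\varphi\rangle$ is the least value of $\Var\langle Y,\varphi+S^*\psi\rangle$ for $\psi$ in the span of the $\psi_i$. As the set of observations grows, the finite-dimensional distributions therefore converge to those of the following field.

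\begin{defi}
The field $(Y\mid SY=0)$ is the centered Gaussian field whose variance at $\varphi$ is $\inf_\psi\Var\langle Y,\varphi+S^*\psi\rangle$.
\end{defi}

The formula shows that conditioning twice is the same as conditioning on both equations at once. It also shows that conditioning $BY$ on $S(BY)=0$ gives $B(Y\mid SBY=0)$. For white noise,
\begin{equation}\label{eq:condwn}
(\epsilon\mid C\epsilon=0)\sim\N(0,\Pi_C).
\end{equation}
Indeed, the orthogonal complement of the functions $C^*\psi$ is $L^2_C=\{e\in (L^2)^m: Ce=0\}$. By Plancherel's theorem, the multiplier $\Pi_C$ is the orthogonal projection onto this space.

\subsection{Open Gaussian systems}

For a behaviour $\D=\ker P\subseteq\W^n$, let $\B_\D$ be the $\sigma$-algebra of Borel sets $E$ with $E+\D=E$. These are exactly the preimages under $P$ of Borel sets. Indeed, for $E\in\B_\D$ the images of $E$ and of its complement are disjoint analytic sets, which Lusin's theorem separates by a Borel set. Thus probability measures on $\B_\D$ correspond to Borel probability measures concentrated on the behaviour $\im P$.

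\begin{defi}
A \emph{Gaussian system} on $\W^n$ consists of a behaviour $\D=\ker P$, called its \emph{fibre}, and a probability measure on $\B_\D$ under which $Pw\sim\N(0,\Phi)$ for some spectral density $\Phi$.
\end{defi}

By Theorem~\ref{thm:fp}(2), the condition does not depend on the choice of $P$. A behaviour is a Gaussian system with $\Phi=0$.

In practice, systems are given by equations between signals $w$ and noise terms $e$. A \emph{presentation} is a triple $(P,B,C)$ of matrices over $R$ such that $B$ maps $\ker C$ into $\im P$. It stands for the equations
\begin{equation}\label{eq:pres}
Pw=Be,\qquad Ce=0 .
\end{equation}
It \emph{presents} the Gaussian system with fibre $\ker P$ in which $Pw$ has the law of $B(\epsilon\mid C\epsilon=0)$, namely
\[ Pw\sim\N(0,B\Pi_CB^*). \]
This law is concentrated on $\im P$: for a syzygy matrix $S$ of $P$, the matrix $SB$ is a left multiple of $C$, so $SB\Pi_C=0$.

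\begin{lem}\label{lem:pres}
Let $\LL$ be a behaviour of pairs $(w,e)$, and let $P$ be any matrix with $\ker P=\{w:(w,0)\in\LL\}$. Then $\LL$ is the solution set of \eqref{eq:pres} for some presentation $(P,B,C)$.
\end{lem}
\begin{proof}
Write $\LL=\{P_0w=B_0e\}$, and let $\ker C$ be its projection to $e$. Since $\ker P_0=\ker P$, we have $P=AP_0$. Put $B=AB_0$. Every element of $\LL$ solves \eqref{eq:pres}, so $(P,B,C)$ is a presentation. Conversely, let $(w,e)$ solve \eqref{eq:pres}, and choose $w_0$ with $(w_0,e)\in\LL$. Then $P(w-w_0)=0$, so $(w,e)\in\LL$.
\end{proof}

\begin{prop}\label{prop:definable}
Every Gaussian system with fibre $\ker P$ has a presentation $(P,B,C)$.
\end{prop}
\begin{proof}
Let $Pw\sim\N(0,\Phi)$. For $r=\lambda\prod_j(1+\partial_j)^{N}$ with $\lambda$ and $N$ large, the matrix $\Psi=\Phi/(rr^*)$ satisfies $0\le\Psi\le\frac12I$. By Lemma~\ref{lem:sos}, $\Psi(I-\Psi)^{-1}=XX^*$ for some $X$. Put $B=(rI\ \ 0)$ and $C_0=p\,(I\ \ {-X})$, where $p\ne0$ clears denominators. The upper left block of $\Pi_{C_0}$ is
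\[ X(I+X^*X)^{-1}X^*=XX^*(I+XX^*)^{-1}=\Psi , \]
so $B\Pi_{C_0}B^*=\Phi$.

Let $S$ be a syzygy matrix of $P$. Then $S\Phi S^*=0$, which gives $S\Phi=0$ and $SX=0$. Hence $SB=(r/p)SC_0$. So $C=\binom{C_0}{SB}$ has $\Pi_C=\Pi_{C_0}$, and $(P,B,C)$ is the required presentation.
\end{proof}

\begin{exa}
The free field of Example~\ref{ex:gff} is presented by $\nabla x=e$, $\operatorname{curl}e=0$. Its fibre consists of the constants, and $\nabla x$ has spectral density $\xi\xi^T/|\xi|^2$.
\end{exa}

\section{Interconnection}\label{sec:interconnection}

We use three operations on Gaussian systems.

\begin{defi}\label{def:ops}\leavevmode
\begin{enumerate}
\item \emph{Weakening} adds unconstrained variables. It replaces $P$ by $(P\ \ 0)$ and keeps $\Phi$.
\item \emph{Elimination} takes a system on $\W^n\times\W^l$ to its marginal on $\W^n$. A set $E$ is an event if $E\times\W^l$ is one, and has the same probability.
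\item \emph{Interconnection} takes two systems on $\W^n$ with fibres $\ker P_1$ and $\ker P_2$. Let $Y_1,Y_2$ be independent with the laws of $P_1w,P_2w$. Put $Y=\binom{Y_1}{Y_2}$ and $P=\binom{P_1}{P_2}$, and let $S$ be a syzygy matrix of $P$. The result has fibre $\ker P$, and $Pw$ has the law of $(Y\mid SY=0)$.
\end{enumerate}
\end{defi}

In (3), we condition on the existence of a signal $w$ that is compatible with both systems. Suppose the fibres are \emph{complementary}, meaning that their sum is $\W^n$. Then $\im P=\im P_1\times\im P_2$, so the condition holds almost surely. In this case the events are generated by the intersections $E_1\cap E_2$ of events of the two systems, and their probabilities multiply. This is Willems' interconnection.

\subsection{Energy}

To compute with these operations, we pass from covariances to the dual quadratic functions, as is done for static systems in \cite{ss,gqa}. The \emph{energy} of a presentation is the function $F:\W^n\to[0,\infty]$ given by
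\[ F(w)=\inf\{\|e\|^2: e\in L^2_C,\ Pw=Be\}. \]

\begin{prop}\label{prop:energy}
Two presentations present the same system if and only if they have the same energy.
\end{prop}
\begin{proof}
Let $V(\varphi)=\Var\langle Pw,\varphi\rangle=\|\Pi_CB^*\varphi\|^2$. We claim that
\begin{equation}\label{eq:legendre}
F(w)=\sup_\varphi\big(2\langle Pw,\varphi\rangle-V(\varphi)\big),\qquad
V(\varphi)=\sup_w\big(2\langle Pw,\varphi\rangle-F(w)\big).
\end{equation}
If $Pw=Be$ with $e\in L^2_C$, then $\langle Pw,\varphi\rangle=\langle e,\Pi_CB^*\varphi\rangle$, so the first supremum is at most $\|e\|^2$. Conversely, if it equals $c<\infty$, then rescaling $\varphi$ gives $\langle Pw,\varphi\rangle^2\le cV(\varphi)$. The Riesz representation theorem now yields $e\in L^2_C$ with $\|e\|^2\le c$ and $Pw=Be$. For the second formula, every $e\in L^2_C$ satisfies $Pw=Be$ for some $w$. So the supremum is that of $2\langle e,B^*\varphi\rangle-\|e\|^2$ over $L^2_C$, which is $V(\varphi)$.

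By Theorem~\ref{thm:fp}(2), the set of functionals $w\mapsto\langle Pw,\varphi\rangle$ depends only on the fibre. Hence the first formula shows that the system determines $F$. It also shows that the fibre is $\{F=0\}$. The second formula then shows that $F$ determines the system.
\end{proof}

We can therefore speak of the energy of a Gaussian system. A behaviour $\D$ has energy $\iv{w\in\D}$. White noise has energy $\|w\|^2$, which is infinite outside $L^2$.

\subsection{Composition as interconnection}

\begin{prop}\label{prop:ops}
The operations of Definition~\ref{def:ops} yield Gaussian systems and do not depend on the choices made. On energies, weakening adds dummy variables, elimination is $\inf_lF(w,l)$, and interconnection is $F_1+F_2$.
\end{prop}
\begin{proof}
Weakening is clear. For elimination, take a presentation $Pw+Ql=Be$, $Ce=0$, and a syzygy matrix $S$ of $Q$. The events of the marginal are the Borel sets invariant under the projection of the fibre, which is $\ker SP$ by \eqref{eq:elim}. Since $SPw=S(Pw+Ql)$, the marginal is presented by $(SP,SB,C)$. Its energy is $\inf_lF(w,l)$, again by \eqref{eq:elim}.

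For interconnection, take presentations $(P_i,B_i,C_i)$ by Proposition~\ref{prop:definable}. Put $B=B_1\oplus B_2$ and $C=\binom{C_1\oplus C_2}{SB}$. The rules for conditioning show that $(Y\mid SY=0)$ has the law of $B(\epsilon\mid C\epsilon=0)$. So the interconnection is presented by $(P,B,C)$. The equation $SBe=0$ follows from $Pw=Be$, so the energy is $F_1+F_2$.
\end{proof}

Let $\gaussrel_T$ have the natural numbers as objects, and the Gaussian systems on $\W^m\times\W^n$ as morphisms $m\to n$. To compose two morphisms, we weaken them to a common space, interconnect them, and eliminate the shared variables. The tensor is the independent product. A morphism is \emph{total} if its fibre projects onto $\W^m$.

\begin{thm}\label{thm:category}
$\gaussrel_T$ is a hypergraph category. It is generated by $\linrel_T$ and the white noise state $\wn:0\to1$. The total morphisms form a Markov category $\gaussex_T$, in which composition involves only complementary interconnections.
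\end{thm}
\begin{proof}
Sets and $[0,\infty]$-weighted relations form a hypergraph category, with composition $\inf_y(F(x,y)+G(y,z))$. By Propositions~\ref{prop:energy} and~\ref{prop:ops}, energy identifies $\gaussrel_T$ with a subcategory that is closed under tensor and contains $\linrel_T$. The system presented by $(P,B,C)$ is the composite of copies of $\wn$ with the behaviour \eqref{eq:pres}, so generation follows from Proposition~\ref{prop:definable}.

Discarding the output of a morphism gives the trivial system exactly when the morphism is total. Hence the total morphisms form a Markov category. If $f$ and $g$ are composable and $g$ is total, we can write any $(x,y,z)$ as $(0,0,z-z')+(x,y,z')$ with $(y,z')$ in the fibre of $g$. So the weakened fibres are complementary.
\end{proof}

\subsection{Conditionals}

The static category $\gaussex$ has conditionals \cite{ss}, and the construction of exact conditioning in \cite{staton} starts from a Markov category with conditionals. That route to $\gaussrel_T$ is not available.

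\begin{prop}\label{prop:noconditionals}
$\gaussex_T$ does not have conditionals.
\end{prop}
\begin{proof}
Let $p$ be $\partial_1$ or $\sigma_1-1$. Consider the state with energy $F(x,y)=\|y\|^2+\iv{x=py}$, and let $F_X$ be its first marginal. A conditional would have an energy $G$ with $F(x,y)=F_X(x)+G(x,y)$. As $p$ is injective on $L^2$, we have $F_X(py)=\|y\|^2$ for $y\in L^2$, so $G(py,y)=0$. The fibre $\{G=0\}$ is closed and $L^2$ is dense in $\W$. So $G(py,y)=0$ for all signals $y$. The constant signal $y=1$ now gives $F(0,1)=0$, whereas $F(0,1)=\infty$.
\end{proof}

\section{A Calculus for Gaussian Systems}\label{sec:calculus}

\subsection{Diagrams}

A \emph{diagram} is a morphism of the symmetric monoidal category obtained from $\linrel_T$ by freely adding a state $\wn:0\to1$. Every diagram denotes a morphism of $\gaussrel_T$. The noise-free equations are thus taken as given. By Theorem~\ref{thm:fp}, they amount to $R$-linear combination of constraints and the elimination rule \eqref{eq:elim}.

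By bending wires, it suffices to consider states. We write them as formulas with one free variable for each wire.
\begin{itemize}
\item $\iv{Px=0}$ is a behaviour, and $0$ is the behaviour without constraints.
\item $F+G$ is the diagram that merges the corresponding wires of $F$ and $G$.
\item $\inf_uF$ is the diagram that discards the wires $u$.
\item $q(x)$ is the generator $\wn$. For a tuple $e$, we put $q(e)=\sum_iq(e_i)$.
\item For a tuple $t$ of $R$-linear terms, $F(t)$ abbreviates $\inf_u(F(u)+\iv{u=t})$.
\end{itemize}
The energy of a formula is found by reading $q(x)$ as $\|x\|^2$. Some manipulations do not change the diagram at all, and we use them silently. These are reordering sums, moving $\inf_u$ past summands without $u$, replacing a noise-free part by an equivalent one, and substituting equal terms in the presence of a constraint.

Pulling out the occurrences of $\wn$ and applying Lemma~\ref{lem:pres}, we can write every diagram as
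\begin{equation}\label{eq:nf}
\inf_e\big(q(e)+\iv{Pw=Be,\ Ce=0}\big)
\end{equation}
for a presentation $(P,B,C)$. Here $e$ has one component for each occurrence of $\wn$, and $P$ may be any matrix whose kernel is the fibre. We name two special cases:
\[ \cl BC=\inf_e\big(q(e)+\iv{x=Be,\ Ce=0}\big),\qquad B\cdot\wn=\inf_e\big(q(e)+\iv{x=Be}\big). \]
A diagram without open wires is a \emph{scalar}.

\subsection{Axioms}

The \emph{basic axioms} are the following six schemes.
\begin{align}
\inf_xq(x)&=0 \tag{Del}\\
q(cx+sy)+q(cy-sx)&=q(x)+q(y) && c,s\in\R,\ c^2+s^2=1 \tag{Rot}\\
q(\sigma_jx)&=q(x) \tag{Shift}\\
\inf_u\big(q(u)+q(\partial_ju)+\iv{x=u+\partial_ju}\big)&=q(x) \tag{Int}\\
q(x)+\iv{px=0}&=\iv{x=0} && 0\ne p\in R \tag{Wave}\\
\inf_e\big(q(e)+\iv{ce=0}\big)&=0 && c\in R^{1\times 2^{d-1}} \tag{Scal}
\end{align}
The seventh scheme depends on a number $k\ge2$. For every nonzero column $a\in R^k$, it states
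\begin{equation}
\big((a^*a)I-2aa^*\big)\cdot\wn=\big((a^*a)I\big)\cdot\wn. \tag{Ref$_k$}
\end{equation}

The axioms (Del) and (Rot) are taken from \cite{gqa}. The axioms (Shift) and (Int) express stationarity, the latter through integration by parts. The axiom (Wave) says that a nontrivial homogeneous equation has no nonzero solution of finite energy, and (Scal) discards normalizing constants. Finally, (Ref$_k$) says that white noise is invariant under the reflection $I-2aa^*/(a^*a)$, with the denominator cleared.

\begin{thm}[Completeness]\label{thm:main}
Let $k=2$ if $d\le2$, and $k=2^{d-2}+1$ otherwise. Two diagrams denote the same Gaussian system if and only if their equality follows from the basic axioms and \textup{(Ref$_k$)}.
\end{thm}

Together with Theorem~\ref{thm:category}, this gives $\gaussrel_T$ by generators and relations over $\linrel_T$. For dynamical systems the axioms simplify.

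\begin{cor}\label{cor:time}
For $T=\R$ and $T=\Z$, a sound and complete set of axioms consists of \textup{(Del)}, \textup{(Rot)}, \textup{(Wave)}, the applicable one of \textup{(Int)} and \textup{(Shift)}, and the time reversal axiom
\begin{equation}
p\cdot\wn=p^*\cdot\wn\qquad(p\in R). \tag{Rev}
\end{equation}
\end{cor}

\begin{exa}
The innovations representation of Example~\ref{ex:tracking} is the equation
\[ \inf_x\big(q(\partial x)+q(y-x)\big)=\inf_\nu\big(q(\nu)+\iv{\partial y=\nu+\partial\nu}\big). \]
Both sides have fibre $\ker\partial$, and both give $\partial y$ the spectral density $1+\xi^2$. So the equation is derivable from the axioms of Corollary~\ref{cor:time}.
\end{exa}

For real algebraic coefficients, the theory is decidable. Gr\"obner bases compute the forms \eqref{eq:nf} and compare the fibres. If the fibres agree, we choose the same $P$ on both sides and compare the rational matrices $B\Pi_CB^*$.

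\section{Completeness}\label{sec:completeness}

Soundness of the basic axioms is checked on energies, using Plancherel's theorem for (Int) and (Wave). Both sides of (Ref$_k$) have fibre $0$ and spectral density $(a^*a)^2I$. Both sides of (Rev) have fibre $0$ and spectral density $pp^*$.

For the rest of this section, $\equiv$ denotes provable equality from a set of axioms that implies the basic ones. Discarding $x$ in (Wave) with $p=1$ gives $q(0)\equiv0$. Setting $y=0$ in (Rot) then gives
\begin{equation}\label{eq:split}
q(-x)\equiv q(x),\qquad q(\alpha x)+q(\beta x)\equiv q\big(\sqrt{\alpha^2+\beta^2}\,x\big)\qquad(\alpha,\beta\in\R).
\end{equation}

\subsection{Constraints on noise}

We first extend (Wave) from one noise source to many.

\begin{lem}\label{lem:torsion}
If the rows of two matrices $C,C'$ over $R$ have the same $K$-span, then
\[ q(e)+\iv{Ce=0}\equiv q(e)+\iv{C'e=0}. \]
\end{lem}
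\begin{proof}
Let $r$ range over the operators $\lambda\prod_j(1+\partial_j)^{n_j}$ with $\lambda>0$. Say that a formula $F$ \emph{bounds} a term $t$ by $r$ if, for some formula $G$ and a single new variable $u$,
\[ F\equiv\inf_u\big(G+q(u)+\iv{t=ru}\big). \]
For example, $q(x)$ bounds $x$ by $1$. Suppose that $F$ bounds $t$ by $r$. We get further bounds by rewriting $q(u)$, giving a new name to the argument of one occurrence of $q$, and absorbing everything else into $G$.
\begin{itemize}
\item By \eqref{eq:split}, we can split off $q(\alpha u)$ for $0<\alpha\le1$. So $F$ bounds $t$ by $r/\alpha$.
\item By \eqref{eq:split} and (Shift), $F$ bounds $\alpha t$ by $|\alpha|r$ for real $\alpha\ne0$, and $\sigma_j^{\pm1}t$ by $r$.
\item By (Int), we can write $u=(1+\partial_j)u'$ and replace $q(u)$ by $q(u')+q(\partial_ju')$. So $F$ bounds each of $t$ and $\partial_jt$ by $(1+\partial_j)r$.
\end{itemize}
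Now suppose that $F_1$ bounds $t_1$ and $F_2$ bounds $t_2$. By the first and third items, we may use the same $r$ for both. By (Rot) with $c=s=1/\sqrt2$, the formula $F_1+F_2$ then bounds $t_1+t_2$ by $\sqrt2\,r$.

Let $c$ be a nonzero row over $R$. The term $ce$ is a sum of some number $M$ of terms, each of which is a monomial applied to one $e_i$. By \eqref{eq:split}, $q(e)$ is provably a sum of $M$ copies of $q(e/\sqrt M)$. Each copy bounds one of the terms, so $q(e)$ bounds $ce$. For $0\ne p\in R$, applying (Wave) to $pr$ gives
\begin{align*}
q(e)+\iv{pce=0}&\equiv\inf_u\big(G+\iv{ce=ru}+q(u)+\iv{pru=0}\big)\\
&\equiv\inf_u\big(G+\iv{ce=ru}+\iv{u=0}\big).
\end{align*}
The last formula does not depend on $p$. Hence $q(e)+\iv{pce=0}\equiv q(e)+\iv{ce=0}$.

Finally, let $c$ be a row of $C'$. For some $p\ne0$, the row $pc$ is an $R$-linear combination of the rows of $C$. So we may add the constraint $pce=0$, and hence $ce=0$, to $q(e)+\iv{Ce=0}$. By symmetry, both formulas in the statement are provably equal to $q(e)+\iv{Ce=0,\ C'e=0}$.
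\end{proof}

\subsection{Noise without conditioning}

Let $B,B'$ be matrices over $K$ with $n$ rows. We write $B\approx B'$ if there is $0\ne p\in R$ such that $pB$ and $pB'$ are matrices over $R$ and $(pB)\cdot\wn\equiv(pB')\cdot\wn$. Any nonzero multiple of $p$ then works too, so $\approx$ is an equivalence relation. It is preserved by left multiplication with matrices over $K$ and by placing matrices side by side. Columns can be permuted, and by (Del) zero columns can be dropped.

A \emph{symmetry} is a square matrix $U$ over $K$ with $UU^*=I$ and $U\approx I$. Then $BU\approx B$ whenever the product is defined. The entries of $U$ lie in $H$. By (Rot), real plane rotations are symmetries.

\begin{defi}
The axioms have \emph{enough symmetries} if the entries of their symmetries generate $H$ as a ring.
\end{defi}

We do not ask that symmetries generate the unitary groups. The next proposition shows that generating the ring suffices.

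\begin{prop}\label{prop:gram}
If there are enough symmetries, then $BB^*=B'B'^*$ implies $B\approx B'$.
\end{prop}
\begin{proof}
The classes $[B]$ of matrices with $n$ rows form a commutative monoid under juxtaposition, and $[B]$ is the sum of the classes of the columns of $B$. By \eqref{eq:split}, the rule $\lambda[B]=[\sqrt\lambda B]$ makes it a module over the semiring $\R_{\ge0}$. In particular, we can divide by positive integers. The axiom (Rot) gives the parallelogram law
\begin{equation}\label{eq:par}
[u+v]+[u-v]=2[u]+2[v]\qquad(u,v\in K^n).
\end{equation}
Put $x=[B]$ and $x'=[B']$. Let $Z$ be the matrix over $H$ from Lemma~\ref{lem:isometry}, so that $BZ=B'$ and $B'Z^*=B$.

\emph{Step 1: $x$ and $x'$ dominate each other.} Write $y\preceq x$ if $y+z=Nx$ for some $z$ and some positive integer $N$. Let
\[ \mathcal F=\{y:y\preceq x\},\qquad \Lambda=\{v\in K^n:[v]\in\mathcal F\}. \]
Then $\mathcal F$ is a submodule that is closed under taking summands. By \eqref{eq:par}, $\Lambda$ is an additive group. For a symmetry $U$, apply $AU\approx A$ to the matrix $A$ whose only nonzero column is $v$, in position $i$. This gives $\sum_j[U_{ij}v]=[v]$. So $\Lambda$ is closed under multiplication by entries of symmetries, and is therefore an $H$-module. It contains the columns of $B$, hence those of $B'=BZ$. Thus $x'\preceq x$, and likewise $x\preceq x'$.

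\emph{Step 2: $x$ and $x'$ agree after adding dominated noise.} The group completion $\mathcal G$ of $\mathcal F$ is a real vector space. Define
\[ \beta:\Lambda\times\Lambda\to\mathcal G,\qquad\beta(u,v)=[u+v]-[u]-[v]. \]
By \eqref{eq:par} and the Jordan--von Neumann argument, $\beta$ is additive in each variable, and $\beta(v,v)=2[v]$. For matrices $A,A'$ of the same size with columns in $\Lambda$, let $\beta(A,A')$ be the sum over corresponding columns. Thus $\beta(A,A')=[A+A']-[A]-[A']$.

If $U$ is a symmetry, then $\beta(AU,A'U)=\beta(A,A')$. Replacing $A'$ by $A'U^*$ gives $\beta(AU,A')=\beta(A,A'U^*)$. Taking $A$ and $A'$ with one nonzero column each, we obtain
\begin{equation}\label{eq:adjoint}
\beta(hu,v)=\beta(u,h^*v)\qquad(u,v\in\Lambda)
\end{equation}
for every entry $h$ of $U$. The elements $h\in H$ satisfying \eqref{eq:adjoint} form a subring, so \eqref{eq:adjoint} holds for all $h\in H$. Consequently, in $\mathcal G$,
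\[ 2x'=\beta(BZ,B')=\beta(B,B'Z^*)=\beta(B,B)=2x . \]
This means that $x+z=x'+z$ for some $z\preceq x$.

\emph{Step 3: the added noise cancels.} By Step 1, there is an $N$ such that $z$ is a summand of both $Nx$ and $Nx'$. Hence $x+Nx=x'+Nx$ and $x+Nx'=x'+Nx'$. Applying each of these equations $N$ times gives
\[ 2Nx=Nx+Nx'=2Nx'. \]
Dividing by $2N$, we get $x=x'$.
\end{proof}

\subsection{Conditioning}

Throughout this subsection we assume that there are enough symmetries.

\begin{lem}\label{lem:scalars}
Every scalar is provably equal to $0$.
\end{lem}
\begin{proof}
A scalar has the form $s(C)=\inf_e(q(e)+\iv{Ce=0})$. By Lemma~\ref{lem:torsion}, it depends up to $\equiv$ only on the $K$-span of the rows, so we may allow $C$ to have entries in $K$. It is obtained from $(pC)\cdot\wn$ by setting the outputs to zero. By Proposition~\ref{prop:gram}, $CC^*=C'C'^*$ therefore implies $s(C)\equiv s(C')$.

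We may take the rows of $C$ to be orthogonal, so that $CC^*$ is diagonal. By Lemma~\ref{lem:sos}, its diagonal entries are $c_ic_i^*$ for rows $c_i$ of length $2^{d-1}$. Then $s(C)\equiv s(\bigoplus_ic_i)\equiv\sum_is(c_i)\equiv0$ by (Scal).
\end{proof}

Next, conditioning can be removed at the price of applying an operator.

\begin{lem}\label{lem:projection}
For all $B,C$ over $R$ with the same number of columns, there is $0\ne p\in R$ such that $pB\Pi_C$ is a matrix over $R$ and $\cl{pB}C\equiv(pB\Pi_C)\cdot\wn$. The same then holds for every nonzero multiple of $p$.
\end{lem}
\begin{proof}
Write $\Pi=\Pi_C$. Proposition~\ref{prop:gram} gives
\[ \begin{pmatrix}B\\C\end{pmatrix}\approx\begin{pmatrix}B\\C\end{pmatrix}\begin{pmatrix}\Pi&I-\Pi\end{pmatrix}=\begin{pmatrix}B\Pi&B(I-\Pi)\\0&C\end{pmatrix}. \]
Take any $p$ witnessing this, and set the lower block of outputs to zero. By Lemma~\ref{lem:torsion} we may replace the constraint matrix $pC$ by $C$, and we obtain
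\[ \cl{pB}C\equiv\inf_{e,f}\big(q(e)+q(f)+\iv{x=pB\Pi e+pB(I-\Pi)f,\ Cf=0}\big). \]
The rows of $I-\Pi=C^+C$ lie in the $K$-span of the rows of $C$. So Lemma~\ref{lem:torsion} lets us add the constraint $pB(I-\Pi)f=0$. The right side then splits into $(pB\Pi)\cdot\wn$ and a scalar, which Lemma~\ref{lem:scalars} removes.
\end{proof}

It remains to cancel $p$. This is not linear reasoning, because $p$ usually has a kernel on $\W$. We do it by interconnecting a system with itself.

\begin{lem}\label{lem:cancel}
If $p\ne0$ and $\cl{pB}C\equiv\cl{pB'}{C'}$, then $\cl BC\equiv\cl{B'}{C'}$.
\end{lem}
\begin{proof}
Put $\psi=\cl BC$ and $\psi'=\cl{B'}{C'}$. For any diagram $\chi=\cl{B''}{C''}$ with the same number of wires,
\[ \cl{pB}C(px)+\chi(x)=\inf_{e,f}\big(q(e)+q(f)+\iv{x=B''f,\ Ce=0,\ C''f=0,\ p(Be-B''f)=0}\big). \]
By Lemma~\ref{lem:torsion}, the factor $p$ on the right can be dropped, which leaves $\psi+\chi$. The same holds with $B',C'$ in place of $B,C$. The hypothesis therefore gives $\psi+\chi\equiv\psi'+\chi$. Taking $\chi=\psi$ and $\chi=\psi'$, we find
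\[ \psi+\psi\equiv\psi+\psi'\equiv\psi'+\psi'. \]
Let $e,f$ be the noise variables of the two copies in $\psi+\psi$. Apply (Rot) componentwise, with new variables $e'=(e+f)/\sqrt2$ and $f'=(f-e)/\sqrt2$. The constraints become
\[ \sqrt2\,x=Be',\quad Ce'=0,\qquad Bf'=0,\quad Cf'=0 . \]
The part involving $f'$ is a scalar. So $\psi(x)+\psi(x)\equiv\psi(\sqrt2\,x)$, and likewise for $\psi'$. Hence $\psi(\sqrt2\,x)\equiv\psi'(\sqrt2\,x)$, and rescaling $x$ finishes the proof.
\end{proof}

\begin{prop}\label{prop:complete}
If there are enough symmetries, then diagrams that denote the same Gaussian system are provably equal.
\end{prop}
\begin{proof}
The fibres agree, so we can write both diagrams in the form \eqref{eq:nf} with the same $P$. They are then $\cl BC(Pw)$ and $\cl{B'}{C'}(Pw)$. The laws of $Pw$ agree, so $B\Pi_CB^*=B'\Pi_{C'}B'^*$. Proposition~\ref{prop:gram} gives $B\Pi_C\approx B'\Pi_{C'}$. Together with Lemma~\ref{lem:projection}, this yields $p\ne0$ with
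\[ \cl{pB}C\equiv(pB\Pi_C)\cdot\wn\equiv(pB'\Pi_{C'})\cdot\wn\equiv\cl{pB'}{C'} . \]
By Lemma~\ref{lem:cancel}, $\cl BC\equiv\cl{B'}{C'}$. Now substitute $Pw$.
\end{proof}

\subsection{Reflections and valuations}

We finally show that (Ref$_k$) provides enough symmetries. By a \emph{valuation} we mean a Krull valuation $v$ of $K$ that is trivial on $\R$.

\begin{defi}
A valuation is \emph{$k$-anisotropic} if $v(a^*a)=2\min_iv(a_i)$ for all nonzero $a\in K^k$. It is \emph{real} if it is $k$-anisotropic for all $k\geq1$.
\end{defi}

A $k$-anisotropic valuation satisfies $v(f^*)=v(f)$, so its residue field inherits an involution. For such $*$-invariant valuations, being $k$-anisotropic means that no nontrivial sum of $k$ hermitian squares vanishes in the residue field.

The valuation ring of a real valuation contains $H$. Indeed, for $h\in H$ and a large real number $c$, Lemma~\ref{lem:sos} writes $c$ as $hh^*$ plus further hermitian squares. Hence $0=v(c)\le2v(h)$.

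\begin{lem}\label{lem:reflections}
Let $k\ge2$. If every $k$-anisotropic valuation is real, then \textup{(Ref$_k$)} provides enough symmetries.
\end{lem}
\begin{proof}
By (Ref$_k$), the reflections $I-2aa^*/(a^*a)$ with $0\ne a\in K^k$ are symmetries. Let $H_k\subseteq H$ be the ring generated by their entries. Real reflections show that $\R\subseteq H_k$. So $H_k$ contains all the elements $a_ia_j^*/(a^*a)$.

Let $\OO$ be the localization of $H_k$ at a maximal ideal. For $0\ne f\in K$, take $a=(1,f,0,\dots,0)$ and $\lambda=1+ff^*$. Then $H_k$ contains $1/\lambda$, $f/\lambda$, $f^*/\lambda$ and $ff^*/\lambda$. The first and last of these sum to $1$, so one of them is a unit of $\OO$. In the first case $f\in\OO$, and in the second $1/f\in\OO$. Thus $\OO$ is the ring of a valuation $v$.

The choice $a=(f,f^*,0,\dots,0)$ shows that $f/f^*$ and its inverse lie in $\OO$. So $v(f^*)=v(f)$. For general $a$, the relations $a_ia_i^*/(a^*a)\in\OO$ now give $v(a^*a)\le2\min_iv(a_i)$, and the reverse inequality is automatic. So $v$ is $k$-anisotropic, hence real, and $H\subseteq\OO$. A domain is the intersection of its localizations at maximal ideals, so $H_k=H$.
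\end{proof}

\begin{prop}\label{prop:valuations}\leavevmode
\begin{enumerate}
\item For $k$ as in Theorem~\ref{thm:main}, every $k$-anisotropic valuation is real.
\item If $d\ge3$, some $2$-anisotropic valuation is not real.
\item If $2\le 2^j\le d$, some $2^{j-1}$-anisotropic valuation is not real.
\end{enumerate}
\end{prop}
\begin{proof}
See Appendix~\ref{app:valuations}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Soundness was checked above. Completeness follows from Proposition~\ref{prop:valuations}(1), Lemma~\ref{lem:reflections} and Proposition~\ref{prop:complete}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:time}]
For $d=1$, the axiom (Scal) follows from (Del) and (Wave). Write $K=\R(s)$ with $s=\partial$ or $s=(\sigma-1)/(\sigma+1)$, so that $s^*=-s$. By (Rot) and (Rev), the ring $H_0$ generated by the entries of symmetries contains $\R$ and all $f^*/f$ with $0\ne f\in K$. In particular it contains $t=(1-s)/(1+s)$, and $K=\R(t)$.

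A localization of $H_0$ at a maximal ideal contains a localization of $\R[t]$ at a prime ideal, so it is a valuation ring of $K$. The valuation is $*$-invariant because each $f^*/f$ is a unit. The nontrivial $*$-invariant valuations of $\R(s)$ are those at $0$, at $\infty$, and at $s^2+c$ with $c>0$. Their residue fields are $\R$, or $\mathbb C$ with complex conjugation. So they are real, as is the trivial valuation. As before, $H_0=H$, and Proposition~\ref{prop:complete} applies.
\end{proof}

\section{The Number of Noise Sources}\label{sec:width}

An equation between diagrams has \emph{width at most $k$} if each side can be written with at most $k$ occurrences of $\wn$. The static axioms of \cite{gqa} have width at most two, and for $d\le2$ so do all axioms of Theorem~\ref{thm:main}. We now show that the growth of $k$ with the dimension cannot be avoided by choosing other axioms.

\begin{thm}\label{thm:width}
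For $k\ge2$, the following are equivalent.
\begin{enumerate}
\item The basic axioms and \textup{(Ref$_k$)} are complete.
\item The valid equations of width at most $k$, together with all equations between scalars, are complete.
\item Every $k$-anisotropic valuation of $K$ is real.
\end{enumerate}
\end{thm}
\begin{proof}
We have proved (3)$\Rightarrow$(1), and (1)$\Rightarrow$(2) is immediate. Suppose that (3) fails, and let $v$ be $k$-anisotropic but not real, with valuation ring $\OO$. We build a model of the equations in (2) that violates a valid equation.

Interpret a behaviour $\ker P$ as the subset $\{w\in K^n:Pw=0\}$. This is well-defined by Theorem~\ref{thm:fp}(2). It preserves composition, because \eqref{eq:elim} also holds over $K$. So it is a symmetric monoidal functor from $\linrel_T$ to sets and relations. Extend it to diagrams by sending $\wn$ to the subset $\OO\subseteq K$. All resulting relations contain zero, so all scalars have the same interpretation.

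Let $m\le k$. Every orthogonal projection of $K^m$ is a sum of projections $aa^*/(a^*a)$, so by anisotropy its entries lie in $\OO$. Hence $\{e\in\OO^m:Ce=0\}=\Pi_C\OO^m$. A diagram \eqref{eq:nf} with $m$ noise sources is therefore interpreted as
\[ \{w: Pw\in X\OO^m\},\qquad X=B\Pi_C . \]
Take a second diagram with $m'\le k$ noise sources that denotes the same system. Write it with the same $P$, and let $X'=B'\Pi_{C'}$. Then $XX^*=X'X'^*$. Let $Z$ be as in Lemma~\ref{lem:isometry}. The projection $ZZ^*$ has entries in $\OO$. Its diagonal entries are the sums $\sum_{j\le m'}Z_{ij}Z_{ij}^*$, so by anisotropy $Z$ and $Z^*$ have entries in $\OO$. It follows that $X\OO^m=X'\OO^{m'}$. Thus every equation in (2) holds in the model.

Since $v$ is not real, there is a nonzero column $a$ over $K$, of some length, with $v(a^*a)>2\min_iv(a_i)$. After scaling we may assume that its entries lie in $R$. Let $b$ be the row of all products $a_ia_j$, indexed by ordered pairs $(i,j)$. Then $bb^*=(a^*a)^2$, so the equation
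\begin{equation}\label{eq:witness}
b\cdot\wn=(a^*a)\cdot\wn
\end{equation}
is valid. In the model its sides are $\sum_{i,j}a_ia_j\OO$ and $(a^*a)\OO$, which differ.
\end{proof}

As a field with involution, $K$ depends only on $d$ (Appendix~\ref{app:sos}). So does the least $k\geq2$ satisfying these conditions, which we called $\kappa(d)$.

\begin{cor}\label{cor:width}
$\gaussrel_T$ has a complete set of axioms of width at most two if and only if $d\le2$. Moreover $\kappa(3)=3$, and $d/4+1<\kappa(d)\le2^{d-2}+1$ for all $d\ge2$.
\end{cor}
\begin{proof}
Combine Theorems~\ref{thm:main} and~\ref{thm:width} with Proposition~\ref{prop:valuations}. For the lower bound, take the largest $j$ with $2^j\le d$.
\end{proof}

\begin{exa}
On $\R^d$ with $d\geq2$, the valuation used for Proposition~\ref{prop:valuations}(3) is the order of divisibility by $1-\Delta$. With $a=(1,\partial_1,\dots,\partial_d)$, equation \eqref{eq:witness} amounts to the equality in law
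\[ \epsilon_0+\sqrt2\sum_j\partial_j\epsilon_j+\sum_{i,j}\partial_i\partial_j\epsilon_{ij}\ \overset{\text{law}}=\ (1-\Delta)\epsilon . \]
It cannot be derived from valid equations with at most $d/4$ noise sources.
\end{exa}

\section{Related Work and Wider Context}\label{sec:related}

\subsection{Stochastic behaviours}

Fibres, complementary interconnection and elimination are due to Willems \cite{willems}. Stein and Samuelson \cite{ss} identified them with categorical composition in the static case, and the last assertion of Theorem~\ref{thm:category} extends their result. Baggio and Sepulchre \cite{baggio} defined open linear stochastic systems on $T=\Z$, with kernel representations and complementary interconnection. The Gaussian behaviours of \cite{sasfi} are a finite-horizon version designed for data-driven control. Fields defined only up to a polynomial trend are familiar as intrinsic random functions \cite{matheron}. Proposition~\ref{prop:energy} is the classical duality between a covariance and its Cameron--Martin space \cite{schwartz}, taken modulo the fibre.

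\subsection{Diagrammatic calculi}

The closest completeness theorems treat either noise or time. Those of \cite{gqa,bcc} cover static Gaussian systems, including nonzero means. Those of \cite{baez,bsz,frs} cover noise-free signal flow on a one-dimensional axis. Like \cite{frs}, we keep track of uncontrollable modes. This is why we cannot simply work over $K$, and why Lemmas~\ref{lem:torsion} and~\ref{lem:cancel} are needed. Comfort and de Felice give a general semantics of stateful processes by finite observations \cite{cdf1}, and add a delay to the stabilizer ZX-calculus \cite{cdf2}. We know of no earlier complete axiomatization of Gaussian systems with dynamics, even for $T=\Z$.

\subsection{Sums of squares}

The ring $H$ is a hermitian version of the real holomorphy ring of a function field \cite{schuelting}. The localization argument in Lemma~\ref{lem:reflections} is adapted from that theory and goes back to Dress \cite{dress}. Step 3 of Proposition~\ref{prop:gram} is the usual cancellation argument for separative commutative semigroups. The bounds on $\kappa(d)$ rest on theorems of Pfister, of Cassels, and of Cassels, Ellison and Pfister, quoted in the appendix. We have not determined $\kappa(d)$ for $d\ge4$.

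\subsection{Scope}

Our systems are centered and have constant coefficients on all of $T$. Observed data can be represented by open wires, but the calculus has no constants for particular nonzero signals. Boundary conditions, causality constraints and nonlinear laws are not treated.

\section{Appendix}

\subsection{Sums of hermitian squares}\label{app:sos}

Let $s_1,\dots,s_d$ be the elements $\partial_j$ and $(\sigma_j-1)/(\sigma_j+1)$. Then $K=\R(s_1,\dots,s_d)$ and $s_j^*=-s_j$. The symbol of $(s_1,\dots,s_d)$ ranges over $i\R^d$. Put $\theta=s_1s_1^*$ and $E_0=\R(s_2/s_1,\dots,s_d/s_1)$. Then $K=E_0(s_1)$, and the fixed field of the involution is $E_0(\theta)$.

We use the following theorem of Pfister, in the form given by Elman and Lam; see \cite[Chapter~XI]{lam} and \cite[\S35]{ekm}. \emph{If $E$ has transcendence degree at most $n$ over $\R$, then every $(n+1)$-fold Pfister form over $E$ that is torsion in the Witt ring is hyperbolic.}

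\begin{lem}\label{lem:pfister}
Let $L$ be a field of transcendence degree at most $n$ over $\R$, with an $\R$-linear involution. If the involution is trivial, every sum of squares in $L$ is a sum of $2^n$ squares. If it is nontrivial and $n\ge1$, every sum of hermitian squares is a sum of $2^{n-1}$ hermitian squares.
\end{lem}
\begin{proof}
Let $E$ be the fixed field. In the first case let $\phi=2^n\times\langle1\rangle$. In the second, write $L=E(s)$ with $s^*=-s$, and let $\phi=2^{n-1}\times\langle1,ss^*\rangle$. In both cases $\phi$ is an $n$-fold Pfister form over $E$ whose values are the sums of the stated length.

A nonzero sum $f$ of hermitian squares is represented by $2^N\times\phi$ for some $N$. So the Pfister form $2^N\times\phi\otimes\langle1,-f\rangle$ is isotropic, hence hyperbolic. By the quoted theorem, $\phi\otimes\langle1,-f\rangle$ is hyperbolic. Thus $\phi\cong f\phi$, and $\phi$ represents $f$.
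\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sos}]
Let $f\in K$ have nonnegative symbol. Then $f=f^*$, so $f$ is a real rational function of $\theta,s_2/s_1,\dots,s_d/s_1$. It is nonnegative wherever it is defined in the half-space $\theta>0$. By Artin's theorem with sign conditions \cite[Chapters~4 and~6]{bcr}, $f=g_0+\theta g_1$ where $g_0,g_1$ are sums of squares in $E_0(\theta)$. So $f$ is a sum of hermitian squares, and Lemma~\ref{lem:pfister} bounds their number.

A hermitian matrix over $K$ can be written as $ADA^*$ with $A$ invertible and $D$ diagonal. If its symbol is positive semidefinite, the entries of $D$ have nonnegative symbols. The first part then gives the required factorization.
\end{proof}

\subsection{Valuations}\label{app:valuations}

\begin{proof}[Proof of Proposition~\ref{prop:valuations}(1)]
Let $n=\max(d-1,1)$, so that $k=2^{n-1}+1$. Let $v$ be $*$-invariant and not real, with residue field $L$. Then $v$ is nontrivial, so $L$ has transcendence degree at most $d-1$. Moreover $-1$ is a sum of hermitian squares in $L$. It suffices to show that $2^{n-1}$ of them are enough, since $v$ is then not $k$-anisotropic.

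This follows from Lemma~\ref{lem:pfister} if the involution of $L$ is nontrivial, or if $L$ has transcendence degree at most $n-1$. In the remaining case, the involution is trivial and the transcendence degree is $n=d-1$.

Suppose that $v$ were trivial on $E_0$. Then either $v(s_1)<0$ and $L=E_0$, or $L$ is generated over $E_0$ by the residue of $s_1$. That residue equals its own negative, so again $L=E_0$. This is impossible, because $-1$ is not a sum of squares in $E_0$.

So the residue field $L_0$ of $E_0$ has transcendence degree at most $n-1$, and $L$ is transcendental over $L_0$. Since $K=E_0(s_1)$, the ruled residue theorem \cite{ohm} says that $L=L_1(t)$ with $L_1$ finite over $L_0$ and $t$ transcendental. If $L_1$ were formally real, then $L$ would be too. Hence $-1$ is a sum of squares in $L_1$, and by Lemma~\ref{lem:pfister} it is a sum of $2^{n-1}$ squares.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:valuations}(2) and (3)]
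The \emph{length} of an element of a field is the least number of squares summing to it. The \emph{level} of the field is the length of $-1$; it does not change when indeterminates are adjoined. We use three classical results.
\begin{itemize}
\item If $g\neq 0$ has finite length $m$ in a formally real field $F$, then the level of $F(\sqrt{-g})$ is the largest power of two not exceeding $m$ (Pfister; \cite[Chapter~XI, \S2]{lam}).
\item The polynomial $1+x_1^2+\dots+x_{d-1}^2$ has length $d$ in $\R(x_1,\dots,x_{d-1})$ (Cassels; \cite[Chapter~IX, \S2]{lam}).
\item Motzkin's polynomial $M=1+x_1^4x_2^2+x_1^2x_2^4-3x_1^2x_2^2$ has length $4$ in $\R(x_1,x_2)$ \cite{cep}.
\end{itemize}
For (2), let $\pi=x_3^2+M$. For (3), let $\pi=1+x_1^2+\dots+x_d^2$. Let $E$ be the field of fractions of $\R[x_1,\dots,x_d]/(\pi)$. Its level $\ell$ is $4$ in the first case, and a power of two with $\ell\ge2^j$ in the second.

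The polynomial $\pi$ is even, nonnegative and irreducible over $\mathbb C$. Hence $p=\pi(-is_1,\dots,-is_d)$ is an irreducible element of $\R[s_1,\dots,s_d]$ with $p^*=p$ and nonnegative symbol. Let $v$ be the order of divisibility by $p$. By Lemma~\ref{lem:sos}, $p$ is a sum of hermitian squares. Since $v(p)=1$ is odd, $v$ is not real.

The substitution $s_j\mapsto ix_j$ embeds the residue field of $v$ into $E(i)$, and turns the involution into conjugation over $E$. A sum of $\ell/2$ hermitian squares thereby becomes a sum of $\ell$ squares in $E$. Such a sum vanishes only trivially, since otherwise $-1$ would be a sum of $\ell-1$ squares. So $v$ is $(\ell/2)$-anisotropic, which proves both claims.
\end{proof}

\end{document}
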